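# Zero Forcing Characterizes Global Stabilizability of Nonlinear PDE–ODE Networks with State-Dependent Transport Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which placements of boundary actuators globally stabilize networks of mixed PDE–ODE subsystems. Each subsystem is a nonlinear ODE fed by a semilinear transport line with friction and recirculation. The subsystems are coupled along a directed graph, which may have cycles. Each transport speed may depend on the whole state of the network, including the contents of the lines and the current input. We prove that every such network on a given graph is globally asymptotically stabilizable in the supremum norm if and only if the actuated vertices form a zero forcing set. The dependence of the speeds on the state adds no edge to the graph. The controller is a sampled multi-layer predictor feedback. It designs an inflow for every line, removes the unavailable inflows in reverse forcing order, and makes the predicted speeds consistent with the predicted trajectory through a fixed point. It tolerates small errors in the measured state and in the speeds. When the ODEs have full relative degree and the speeds are measured, we also characterize output-feedback stabilization at any exponential rate: the sensors must in addition form a zero forcing set of the reversed graph. In particular, one inlet and one level sensor suffice for a production line with any number of stages and arbitrary rework routes.

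## 1 Introduction

### 1.1 State of the art of predictor feedback for interconnected systems

Predictor feedback goes back to Smith [1] and Artstein [2]. Krstic [3] extended it to forward complete nonlinear plants by treating the delay as a transport PDE. Later designs handle state-dependent delays [4], distinct input delays [5], and strict-feedback chains with known time-varying delays [6]. Nonlinear ODEs have also been stabilized through semilinear $2\times2$ hyperbolic systems [7] and through general linear hyperbolic systems [8].

Li, Shang and Diagne [9] globally stabilize one nonlinear ODE through one transport line with recirculation and linear friction. The speed of their line depends on a moving-window integral of the ODE state. They leave networks of such subsystems as an open direction, and this is the question studied here.

Two obstacles arise. The first is causality. If a speed depends on the input, or on the work in progress as in re-entrant manufacturing [10, 11], the prediction horizon depends on inputs that have not yet been chosen. For delays of this kind, local stabilization is known for linear plants [12], and exact compensation for a particular process [13]. In a network the difficulty is common, since any speed may depend on a state that the input reaches first.

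The second obstacle is underactuation. Networks with fewer actuators than lines have been treated in the linear case, for chains [14] and recently for graphs with cycles under a spectral condition [15]. For linear finite-dimensional networks, controllability for all values of the couplings [16] is characterized by zero forcing sets [17, 18, 19]. We know of no corresponding global result for nonlinear PDE–ODE networks.

### 1.2 Contributions

**(1) An exact condition on the actuators.** All networks on a given graph are globally stabilizable if and only if the actuated vertices form a zero forcing set (Theorem 1). Thus transport, recirculation, nonlinear friction and state-dependent delays require no more actuators than linear delay-free networks do. The ODEs need not be globally Lipschitz, and those at the ends of the forcing chains are general nonlinear plants.

**(2) A predictor that does not rely on causality.** The speeds may be arbitrary Lipschitz functionals of the state, between two positive bounds. If their arguments were counted as edges, the graph could be complete, and zero forcing would require an actuator at all vertices but one. We show that they need not be counted. The key is an approximate inversion of the network whose estimates are uniform over all measurable speed profiles.

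**(3) Output feedback and robustness.** A dual condition characterizes the admissible sensor sets (Theorem 2). The state feedback tolerates errors in the measurements and in the speeds (Proposition 1).

Several ingredients are borrowed. Splicing a free outflow to a desired one and solving the PDE backward from the outlet comes from [20, 7], and is related to flatness for delay systems [21]. Introducing fictitious controls and then eliminating them follows [22]. Fixed points on frozen coefficients are classical in controllability [23], and fixed points on characteristic curves appear in [10, 11]. The forcing rule with two kinds of edges and the linear counterexamples are adapted from [18, 19].

Section 2 contains the main result, the design and the proof. Section 3 treats output feedback and robustness, Section 4 a production line, and Section 5 concludes. The lemmas are proved in the appendices.

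## 2 Networks of mixed PDE–ODE subsystems under state-dependent transport speeds

### 2.1 Problem statement and main result

Let $G$ be a directed graph on $V=\{1,\dots,N\}$, and let $A\subset V$ be the set of actuated vertices. Each edge is labelled *strong* or *weak*. Loops are allowed and are weak. Vertex $i$ carries the subsystem

$$\dot X_i(t)=f_i\big(X_i^t,u_i(0,t)\big),\tag{1}$$

$$\partial_tu_i(x,t)=\lambda_i(z(t))\,\partial_xu_i(x,t)+g_i\big(x,u_i(x,t),u_i(0,t),X_i^t\big),\tag{2}$$

$$u_i(1,t)=h_i(X^t)+U_i(t),\qquad U_i\equiv0\ \text{ for } i\notin A.\tag{3}$$

Here $x\in[0,1]$, $u_i$ is scalar, and $X_i(t)\in\mathbb R^{n_i}$. The history $X_i^t$ is the function $s\mapsto X_i(t+s)$ on $[-\tau,0]$, and $X^t=(X_1^t,\dots,X_N^t)$. We call $v_i=u_i(1,\cdot)$ the *inflow* and $w_i=u_i(0,\cdot)$ the *outflow*. The state $z(t)=(X_i^t,u_i(\cdot,t))_{i\in V}$ is a tuple of continuous functions, and $\|z\|$ is the largest of their supremum norms.

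Let $Z$ be the set of Lipschitz states that satisfy (3) at the non-actuated vertices. Controls are locally Lipschitz and satisfy (3) at $t=0$. Solutions are locally Lipschitz and satisfy (1)–(2) almost everywhere.

**Assumption 1.** The maps $f_i,g_i,h_i,\lambda_i$ are Lipschitz on bounded sets. We have $f_i(0,0)=g_i(x,0,0,0)=h_i(0)=0$ and $0<\underline\lambda\le\lambda_i\le\bar\lambda$. For every $R$ there is $L$ such that, whenever $|w|+\|\varphi\|\le R$,

$$|g_i(x,p,w,\varphi)-g_i(x,p',w,\varphi)|\le L|p-p'|\qquad(p,p'\in\mathbb R),\tag{4}$$

$$|g_i(x,p,w,\varphi)-g_i(x',p,w,\varphi)|\le L(|p|+|w|+\|\varphi\|)\,|x-x'|\qquad(|p|\le R).\tag{5}$$

Let $\mathcal P$ be the set of maps $\xi:[0,\infty)\to\mathbb R^N$ with $\xi(0)=0$ and

$$\underline\lambda(t-s)\le\xi_i(t)-\xi_i(s)\le\bar\lambda(t-s)\qquad(s\le t).$$

It is convex, and compact for locally uniform convergence. *Freezing* the speeds at $\xi\in\mathcal P$ means replacing $\lambda_i(z(t))$ by $\dot\xi_i(t)$. A *frozen solution* is a continuous solution of (1) and of

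$$\dot p(t)=g_i\big(c-\xi_i(t),p(t),w_i(t),X_i^t\big),\qquad p(t)=u_i(c-\xi_i(t),t),\tag{6}$$

along every characteristic $x=c-\xi_i(t)$. For Lipschitz functions, (6) is equivalent to the frozen form of (2). A characteristic stays in $[0,1]$ for at most $d=1/\underline\lambda$ units of time.

**Assumption 2.** Each subsystem is forward complete. That is, for all $R,T$ there is $B$ such that, for every $\xi\in\mathcal P$, a frozen solution with initial state and inflow bounded by $R$ is bounded by $B$ as long as it exists in $[0,T]$.

This holds if $f_i$ and $g_i$ grow at most linearly. It also holds if $g_i$ is globally Lipschitz in $(p,w)$ and independent of $\varphi$, and (1) has bounded reachable sets under bounded inputs.

**Assumption 3.** Each ODE has a nominal feedback $\kappa_i$, Lipschitz on bounded sets, with $\kappa_i(0)=0$. For every $R$ there are $C,\mu>0$ such that the solutions of $\dot X_i=f_i(X_i^t,\kappa_i(X_i^t))$ with $\|X_i^0\|\le R$ satisfy $\|X_i^t\|\le Ce^{-\mu t}\|X_i^0\|$.

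For an ODE without memory, this is global asymptotic stability together with local exponential stability.

We call subsystem $j$ a *relay* if $X_j=(y_j,\dot y_j,\dots,y_j^{(n_j-1)})$ with $y_j$ scalar, and (1) reads $y_j^{(n_j)}=\tilde f_j(X_j^t,w_j)$. Here $w\mapsto\tilde f_j(\varphi,w)$ must be a bijection of $\mathbb R$ whose inverse $F_j(\varphi,\cdot)$ is jointly Lipschitz on bounded sets. A buffer is a relay with $n_j=1$. Every relay satisfies Assumption 3, by feedback linearization.

**Assumption 4.** The map $h_i$ depends only on those $X_j^t$ for which $j\to i$ is an edge. If this edge is strong, then $j$ is a relay and $h_i$ depends on $X_j^t$ only through $y_j(t-\tau_{ij})$, for some $\tau_{ij}\in[0,\tau]$. Moreover, $h_i$ is then a bijection of $\mathbb R$ in this variable, and its inverse $H_{ij}$ is Lipschitz on bounded sets, jointly in the value of $h_i$ and the other histories.

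A *network on $G$* is a system (1)–(3) satisfying Assumptions 1–4. Weak couplings are unrestricted and may vanish. The graph places no restriction on the speeds.

Colour the vertices of $A$ black and the others white. A black vertex with exactly one white out-neighbour may *force* that neighbour to become black, provided the edge is strong. The set $A$ is a *zero forcing set* if some sequence of forces makes every vertex black.

For such $A$, and for $R\ge1$ and $\varepsilon\in(0,1)$, Section 2.2 constructs a horizon $T\ge1$. For each state in $Z$ of norm at most $R$ and each $\xi\in\mathcal P$, it also constructs a predicted trajectory $z^\xi$ on $[0,T]$ issued from that state. We write $v_i^\xi$ for its inflows and $X^{\xi,s}$ for its histories.

The feedback is as follows. At a sampling time $t_n$, with $t_0=0$, predict from $z(t_n)$ with $R=\max\{1,\lceil\|z(t_n)\|\rceil\}$ and $\varepsilon=1/2$. Choose any $\xi\in\mathcal P$ that solves

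$$\xi_i(t)=\int_0^t\lambda_i\big(z^\xi(\min\{s,T\})\big)\,ds,\qquad i\in V,\tag{7}$$

and apply

$$U_i(t_n+s)=v_i^\xi(s)-h_i(X^{\xi,s}),\qquad i\in A,\quad 0\le s\le T,\qquad t_{n+1}=t_n+T.\tag{8}$$

For necessity we use the linear networks with scalar $X_i$ and constant speeds,

$$\dot X_i=a_iX_i+u_i(0,t),\qquad\partial_tu_i=\lambda_i\partial_xu_i,\qquad u_i(1,t)=e^{1/\lambda_i}\sum_jb_{ij}X_j+U_i.\tag{9}$$

Here $b_{ij}=0$ if $j\to i$ is not an edge, and $b_{ij}\neq0$ if it is a strong edge. These are networks of relays on $G$.

**Theorem 1.** *The following statements are equivalent.*

*(i) $A$ is a zero forcing set of $G$.*

*(ii) Every network on $G$ admits a sampled state feedback with the following properties. For each $z_0\in Z$, the closed loop has a unique solution on $[0,\infty)$. For each $R$, there are $K,\mu>0$ such that*

$$\|z(t)\|\le Ke^{-\mu t}\|z_0\|\qquad\text{for all }t\ge0\text{ and }\|z_0\|\le R.\tag{10}$$

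*(iii) For some choice of constant speeds, every network (9) can be steered asymptotically to zero from every state in $Z$.*

*If (i) holds, then (7) always has a solution, and (7)–(8) is a feedback as in (ii).*

The feedback does not depend on the bound $R$ in (10). Hence the closed loop is globally asymptotically stable, with a class $\mathcal{KL}$ estimate.

**Remark 1.** For $N=1$, the model contains both systems of [9] when their recirculation term is $C^2$. A flux output corresponds to $f(\varphi,w)=f_0(\varphi(0),\lambda(\int\varphi)w)$, and a flux input to dividing $U$ by the measured speed. We allow nonlinear friction, sources that depend on $X$, and speeds that depend on $u$. On the other hand, [9] assumes input-to-state stability where we assume local exponential stability, and obtains exact compensation with a static law.

**Remark 2.** Several vertices with no outgoing strong edge may share one multi-input ODE, provided the group satisfies Assumptions 1–3 as a whole. The proof that (i) implies (ii) is unchanged, because the design never splits such a group.

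The proof rests on the following lemmas. In the first two we consider one subsystem and drop its index. All constants are independent of $\xi\in\mathcal P$.

**Lemma 1 (Regularity).** *Let a frozen solution on $[0,T]$ be bounded by $b\le B$. There is $C$, depending only on $B$, such that:*

*(a) $t\mapsto X^t$ is $Cb$-Lipschitz on $[\tau,T]$.*

*(b) If $v$ is $M$-Lipschitz on $[s_1,T]$, then $u$ is $C(M+b)$-Lipschitz on $[0,1]\times[s_1+d,T]$.*

*(c) If the initial state and $v$ are $M$-Lipschitz, then $X$ and $u$ are $C(M+b)$-Lipschitz.*

**Lemma 2 (Inversion of a line).** *Let $X$ solve (1) on $[0,\infty)$ with a continuous input $w$, and let $|w(t)|+\|X^t\|\le b\le B$. Then (6) has exactly one solution $u$ with outflow $w$. The profile $u(\cdot,t)$ depends only on $(w(s),X^s)$ for $s\in[t,t+d]$, and*

$$\|u(\cdot,t)\|\le C\sup_{t\le s\le t+d}\big(|w(s)|+\|X^s\|\big).$$

*If $w$ is $M$-Lipschitz on $[s_1,\infty)$, then $u$ is $C(M+b)$-Lipschitz on $[0,1]\times[s_1,\infty)$. The constant $C$ depends only on $B$.*

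**Lemma 3 (Frozen subnetworks).** *Let $S\subset V$. Give the subsystems in $S$ the inflows $v_i=\hat h_i(X_S^t,\sigma(t))$, where $\sigma$ is a continuous vector signal and the $\hat h_i$ are Lipschitz on bounded sets and vanish at zero. Each compatible continuous state at time $s_1$ yields a unique frozen solution $z_S$ on $[s_1,s_2]$. For two sets of data bounded by $B$,*

$$\sup_{[s_1,s_2]}\|z_S-\tilde z_S\|\le C\Big(\|z_S(s_1)-\tilde z_S(s_1)\|+\sup_{[s_1,s_2]}|\sigma-\tilde\sigma|\Big),\tag{11}$$

*where $C$ depends only on $B$, $s_2-s_1$ and the maps.*

*Moreover, a sequence of solutions from this lemma or from Lemma 2 converges locally uniformly if its data and profiles $\xi$ do, provided the sequence is uniformly Lipschitz on bounded intervals. The limit is the solution for the limiting data.*

Comparing with the zero solution in (11) bounds $z_S$ linearly by its data.

**Lemma 4 (Well-posedness).** *For every $z_0\in Z$ and every control, (1)–(3) has a unique solution on $[0,\infty)$. Let $\hat z$ be an $M$-Lipschitz solution with control $\hat U$. Let $z$ be a solution with control $U$ and with other speeds $\tilde\lambda_i$ satisfying Assumption 1. If both are bounded by $B$ on $[0,T]$, then*

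$$\sup_{[0,T]}\|z-\hat z\|\le C\Big(\|z(0)-\hat z(0)\|+\sup_{[0,T]}|U-\hat U|+\sup|\tilde\lambda-\lambda|\Big),\tag{12}$$

*where $C$ depends only on $B$, $M$, $T$ and the nominal network.*

### 2.2 Predictor feedback design methodology

Let $A$ be a zero forcing set. Number the vertices in the order in which they become black, so that $A=\{1,\dots,m\}$. If $j$ forces $k$, then

$$j<k,\qquad j\to k\text{ is strong},\qquad j\text{ has no out-neighbour larger than }k.\tag{13}$$

Set $\ell=\tau+d+2$ and $t_*=(N+2)\ell$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Fix a smooth probability density $\psi$ supported in $[0,1]$, and put $\psi_\delta(t)=\psi(t/\delta)/\delta$. Every trajectory below is a frozen solution issued from the measured state $z_0$.

**The free response.** Let $z^\circ$ be the solution in which the actuated inflows are held at their initial values and the other inflows obey (3). Every later layer starts by following $z^\circ$. This makes it consistent with the material already in the lines.

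**The fully actuated layer.** Suppose first that every inflow can be chosen freely. For a small $\delta_0>0$, solve (1) with

$$w_i(t)=\chi\Big(\frac{t-t_*}{\delta_0}\Big)w_i^\circ(t)+\Big[1-\chi\Big(\frac{t-t_*}{\delta_0}\Big)\Big]\kappa_i(X_i^t).\tag{14}$$

Then recover $u_i$ and $v_i$ from Lemma 2.

**The elimination layers.** For $k=N,N-1,\dots,m+1$, we remove the fictitious control at vertex $k$. Let $\bar z$ be the previous layer, let $j$ force $k$, and put $\theta=\tau_{kj}$ and $S=V\setminus\{j\}$. The output of $j$ that would produce the inflow $\bar v_k$ is

$$\eta(t)=H_{kj}\big(\bar v_k(t+\theta),\bar X_S^{t+\theta}\big),\qquad-\theta\le t\le T-\theta.\tag{15}$$

This signal may be too rough to be the output of a relay, so we smooth it and cut it off. With $t'=(k+1)\ell-\tau$ and $t''=T-(k+1)\ell$, set

$$q(t)=\chi(t-t'')\eta(t)-\chi(t-t')y_j^\circ(t),\qquad y_j(t)=\chi(t-t')y_j^\circ(t)+(\psi_\delta*q)(t).\tag{16}$$

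A product is understood to be zero where its cut-off vanishes, and $q=0$ for $t\le t'$. The new trajectory of subsystem $j$ is given for $t\ge0$ by

$$X_j=(y_j,\dots,y_j^{(n_j-1)}),\qquad w_j(t)=F_j\big(X_j^t,y_j^{(n_j)}(t)\big),\tag{17}$$

and by Lemma 2. The subsystems in $S$ are then solved forward, with inflow $\bar v_i$ if $i<k$ and inflow $h_i(X^t)$ if $i\ge k$.

By (13), the new trajectory of $j$ enters only one of the coupling laws imposed so far, namely that of $k$. The large derivatives created by (16) are absorbed by inflows that are still free.

The last layer is the prediction $z^\xi$. The next lemma records what each layer achieves.

**Lemma 5 (Properties of the layers).** *Let $R\ge1$, $\varepsilon\in(0,1)$ and $m+1\le k\le N+1$. There are $T\ge(2N+4)\ell$ and $C$ with the following property. For each $z_0\in Z$ with $r=\|z_0\|\le R$ and each $\xi\in\mathcal P$, there is a frozen solution $z$ on $[0,T]$ such that:*

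*(P1) $v_i(t)=h_i(X^t)$ for $i\ge k$.*

*(P2) $z=z^\circ$ on $[0,k\ell]$.*

*(P3) $\|z(t)\|\le Cr$ on $[0,T]$, and every $v_i$ is $Cr$-Lipschitz on $[\ell,T]$.*

*(P4) $\|z(t)\|\le\varepsilon r$ on $[T-k\ell,T]$.*

*(P5) For fixed $z_0$, the solution is Lipschitz uniformly in $\xi$, and it depends continuously on $\xi$ in the uniform norm.*

*If all subsystems are relays, one can take $T=(2N+4)\ell$ for all $R$ and $\varepsilon$.*

### 2.3 Proof of Theorem 1

**(i) implies (ii).** Let $z^\xi$ be given by Lemma 5 with $k=m+1$. By (P1), it satisfies (3) at every non-actuated vertex.

The right-hand side of (7) maps $\mathcal P$ into itself, and it is continuous by (P5). The Schauder–Tychonoff theorem gives a fixed point. For any fixed point, $\dot\xi_i(s)=\lambda_i(z^\xi(s))$ on $[0,T]$. Thus $z^\xi$ solves the true network under the control (8), and by Lemma 4 it is the only solution. Properties (P3) and (P4) give

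$$\|z(t)\|\le C\|z(t_n)\|\quad(t_n\le t\le t_{n+1}),\qquad\|z(t_{n+1})\|\le\tfrac12\|z(t_n)\|.$$

The state $z(t_{n+1})$ lies in $Z$, so the construction can be repeated. The control is continuous at $t_{n+1}$ by (3), and the sampling times do not accumulate because $T\ge1$.

If $\|z_0\|\le R$, the controller uses only finitely many integer radii. Let $\bar C$ and $\bar T$ be the largest of the corresponding constants and horizons. Then $\|z(t)\|\le2\bar C\,2^{-t/\bar T}\|z_0\|$, which is (10).

**(ii) implies (iii).** The systems (9) are networks on $G$.

**(iii) implies (i).** Suppose (i) fails, and fix any constant speeds. Perform forces until none is possible, and let $W\ne\emptyset$ be the set of white vertices. A black vertex has either no out-neighbour in $W$, or at least two, or exactly one that is reached by a weak edge. In each case we can choose admissible weights such that $\beta_j=\sum_{i\in W}b_{ij}$ vanishes for every $j\notin W$. Set $a_j=1-\beta_j$ for $j\in W$, and define

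$$Y=\sum_{i\in W}\Big(X_i+\frac1{\lambda_i}\int_0^1e^{-x/\lambda_i}u_i(x,t)\,dx\Big).$$

Since $W\cap A=\emptyset$, integration by parts in (9) gives

$$\dot Y=Y+\sum_{j\in W}(a_j-1)X_j+\sum_{j\in V}\beta_jX_j=Y$$

for every control. Some states in $Z$ have $Y\neq0$: take $X^0=0$ and a bump in the interior of one white line. From such a state, $\|z(t)\|\to\infty$ for every control. Hence (iii) fails. ∎

## 3 Generalization to output feedback and uncertain speeds

Let $O\subset V$ be a set of sensors. The controller now knows its own input, the outputs $y_i$ for $i\in O$, and the current values of the speeds. The reversed graph is obtained by reversing each edge of $G$ and keeping its label.

**Theorem 2.** *Every network of relays on $G$ admits, for every prescribed $\mu>0$, a causal output feedback achieving (10) with this $\mu$ for all $R$, if and only if both of the following hold:*

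*(a) $A$ is a zero forcing set of $G$.*

*(b) $O$ is a zero forcing set of the reversed graph.*

*If (a) or (b) fails, then for some network (9) no output feedback makes all solutions tend to zero.*

**Proof.** Assume (a) and (b). We first show that the measurements on $[0,2N\ell]$ determine $z(2N\ell)$.

Colour $O$ black, and suppose that the outputs of all black vertices are known on $[s_1,s_2]$. Let a black vertex $i$ have a single white in-neighbour $j$, with $j\to i$ strong. Differentiation gives the histories of all black vertices on $[s_1+\tau,s_2]$, and (17) gives $w_i$ there. The speeds are known, so Lemma 2 gives $u_i$ on $[s_1+\tau,s_2-d]$. Applying $H_{ij}$ to $v_i-U_i$ then gives $y_j$ on $[s_1+\ell,s_2-\ell]$.

After at most $N-1$ such steps, all outputs are known on $[(N-1)\ell,(N+1)\ell]$. These determine $z(N\ell)$ in the same way, and Lemma 4 then determines $z(2N\ell)$. By time invariance, $z(t)$ is known for every $t\ge2N\ell$.

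Hold $U$ at its initial value on $[0,2N\ell]$. By Lemma 3, $\|z(t)\|\le C\|z_0\|$ there whenever $\|z_0\|\le R$. From then on, use (7)–(8) with $T=(2N+4)\ell$ and $\varepsilon=e^{-\mu T}$, as Lemma 5 permits. The proof of Theorem 1 gives (10) with rate $\mu$.

If (a) fails, use the example of Section 2.3. If (b) fails, let $W\neq\emptyset$ be the final white set in the reversed graph. As before, choose admissible weights such that $\beta_i'=\sum_{j\in W}b_{ij}$ vanishes for $i\notin W$. Set $a_i=1-\beta_i'$ for $i\in W$. Then

$$X_i(t)=\mathbf 1_W(i)\,e^t,\qquad u_i(x,t)=\beta_i'\,e^{t+x/\lambda_i}$$

solves (9) with $U=0$, and all its measured outputs vanish. Adding it to a closed-loop solution gives another closed-loop solution. The two cannot both tend to zero. ∎

This reconstruction differentiates the measurements, and we make no claim about its sensitivity to noise. The state feedback is robust in the following sense, whichever solution of (7) is selected.

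**Proposition 1.** *Let $A$ be a zero forcing set, and fix $R,M>0$. There are $\gamma_0,K,\mu>0$ such that the following holds for $\gamma\le\gamma_0$ and $\|z_0\|\le R$.*

*Let the true speeds satisfy Assumption 1 and differ from the $\lambda_i$ by at most $\gamma$. At time $t_n$, let the controller receive an $M$-Lipschitz state $\hat z_n\in Z$ with $\|\hat z_n-z(t_n)\|\le\gamma$. Let $\hat U$ be computed from $\hat z_n$ by (7)–(8), and apply the continuous control*

$$U(t)=\hat U(t)+\big(U(t_n)-\hat U(t_n)\big)\max\{0,1-t+t_n\}.$$

*Then $\|z(t)\|\le K(e^{-\mu t}\|z_0\|+\gamma)$ for all $t\ge0$.*

**Proof.** Suppose $\|z(t_n)\|\le R$ and $\gamma\le1$. The horizon is bounded in terms of $R$. By (P3) and Lemma 1, the prediction $\hat z$ has norm and Lipschitz constant bounded in terms of $R$ and $M$. By (3), $|U-\hat U|\le C\gamma$. The true solution is bounded by Lemma 3, applied with its own speed profile.

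Hence (12) gives $\|z-\hat z\|\le C'\gamma$ on $[t_n,t_{n+1}]$, and therefore

$$\|z(t_{n+1})\|\le\tfrac12\|z(t_n)\|+(C'+\tfrac12)\gamma.$$

If $(2C'+1)\gamma_0\le R$, the bound $\|z(t_n)\|\le R$ propagates, and $\|z(t_n)\|\le2^{-n}\|z_0\|+(2C'+1)\gamma$. Property (P3) extends the estimate to all times. ∎

## 4 Application to a multi-stage production line with rework

Consider $N$ stages, each modelled on the conveyor and buffer of [9]. Let $\rho_i$ be the density of parts, $Q_i$ the buffer level, and $I_i(t)=\int_{t-\tau}^tQ_i(s)\,ds$. The equations are

$$\dot Q_i=\alpha_i\,\omega_i(I_i)\rho_i(0,t)-\nu_i(Q_i),$$

$$\partial_t\rho_i=\omega_i(I_i)\partial_x\rho_i+\Gamma_i(x)\rho_i(0,t)-c_i(x)\rho_i,$$

$$\omega_i(I_i)\rho_i(1,t)=\sum_jr_{ij}\nu_j(Q_j)+\mathbf 1_{\{i=1\}}\Phi(t).$$

The supply $\Phi$ is the only control. We take $\alpha_i>0$ and Lipschitz $\Gamma_i$, $c_i$, $\omega_i$, with $\underline\lambda\le\omega_i\le\bar\lambda$. The service laws $\nu_i$ are bi-Lipschitz bijections of $\mathbb R$. The routing satisfies $r_{i+1,i}>0$ and $r_{ij}=0$ for $i>j+1$. The rework fractions $r_{ij}$ with $i\le j$ are arbitrary.

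**Corollary 1.** *Every equilibrium of this line is globally stabilizable at any exponential rate, using the supply $\Phi$ and measurements of $Q_N$ and of the conveyor speeds.*

**Proof.** Let $(Q^*,\rho^*,\Phi^*)$ be an equilibrium. Put $X_i=Q_i-Q_i^*$, $u_i=\rho_i-\rho_i^*$ and $U_1=(\Phi-\Phi^*)/\omega_1(I_1)$. The system takes the form (1)–(3), with

$$g_i(x,p,w,\varphi)=\Gamma_i(x)w-c_i(x)p+\Big[\omega_i\Big(\tau Q_i^*+\int\varphi\Big)-\omega_i(\tau Q_i^*)\Big]\rho_i^{*\prime}(x).$$

The stationary equation shows that $\rho_i^{*\prime}$ is Lipschitz, so Assumption 1 holds. Assumption 2 follows from linear growth.

Every stage is a relay, and the edges $i\to i+1$ are strong. Every other edge is a loop or points backward. Hence $1\to2\to\dots\to N$ is a sequence of forces in $G$, and $N\to\dots\to1$ is one in the reversed graph. Theorem 2 applies. ∎

The corollary imposes no sign or capacity constraints, and it excludes saturating service laws. The serial structure also matters. If stage 1 feeds two parallel final stages, Theorem 1 shows that one inlet does not suffice for all networks on that graph, and that a second inlet at either final stage does.

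## 5 Conclusion

Zero forcing decides whether all nonlinear transport PDE–ODE networks on a graph can be globally stabilized, however the speeds depend on the state. The result concerns the whole class of networks on the graph, so an individual network may be stabilizable with fewer actuators. The feedback is sampled, and we have not shown that a solution of (7) can be selected continuously. Positivity constraints, heterodirectional lines, and plants that are not locally exponentially stabilizable remain open.

## Appendix A. Proofs of Lemmas 1, 2, 3 and 5

### A.1 Proof of Lemmas 1 and 2

Assumption 1 gives $|\dot X|\le Cb$, which proves the statements about $X$.

For Lemma 2, define $u$ by integrating (6) backward from $x=0$. By Assumption 1,

$$|g(x,p,w,X^t)|\le L|p|+C(|w|+\|X^t\|).$$

So the solution exists along the whole characteristic. It is unique and continuous, and Gronwall's inequality gives the stated bound. The characteristic through $(x,t)$ reaches $x=0$ by time $t+d$, which gives the stated dependence on the data.

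In both lemmas we now have $|u|\le Cb$, and hence $|\dot p|\le Cb$ in (6). Let $p$ and $\tilde p$ correspond to characteristics with labels $c$ and $\tilde c$ that lie in $[0,1]$ at a common time. Their entry times differ by at most $d|c-\tilde c|$, and so do their exit times. At equal times they see the same $w(t)$ and $X^t$. Thus (4) and (5) give

$$\Big|\frac d{dt}(p-\tilde p)\Big|\le L|p-\tilde p|+Cb|c-\tilde c|$$

while both lie in $[0,1]$.

In Lemma 1, the Lipschitz bound on the data and the bound on $\dot p$ give $|p-\tilde p|\le C(M+b)|c-\tilde c|$ at the first common time. For (b), note that a characteristic present at a time $t\ge s_1+d$ entered through $x=1$ no earlier than $s_1$. In Lemma 2, the same inequality holds at the last common time.

Gronwall's inequality, over a time at most $d$, shows that $u$ is $C(M+b)$-Lipschitz in $x$. Together with $|\dot p|\le Cb$, this gives the Lipschitz bound in $(x,t)$. ∎

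### A.2 Proof of Lemma 3

Consider first one subsystem with a given continuous inflow. The integrated forms of (1) and (6) are Volterra equations with locally Lipschitz integrands. Picard iteration gives a unique local solution, and Assumption 2 extends it.

On an interval $[s,s+1/\bar\lambda]$, every characteristic that reaches $x=0$ was already in the line at time $s$. So $(X_i,w_i)$ on this interval does not depend on the inflow. We may compute it with a constant inflow, and Assumption 2 bounds it. This determines and bounds the inflows $\hat h_i(X_S^t,\sigma)$. A second use of Assumption 2 bounds the $u_i$. Finitely many such steps give existence, uniqueness and a bound that depends only on $B$ and $s_2-s_1$.

Let $D(t)=\sup_{[s_1,t]}\|z_S-\tilde z_S\|$. By (1),

$$\|X_S^t-\tilde X_S^t\|\le D(s_1)+C\int_{s_1}^tD.$$

The inflows differ by at most a constant times the sum of this quantity and $\sup|\sigma-\tilde\sigma|$. Integrating (6) then gives

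$$D(t)\le C\Big(D(s_1)+\sup|\sigma-\tilde\sigma|+\int_{s_1}^tD\Big),$$

and (11) follows.

For the last statement, use the Arzelà–Ascoli theorem. The integrated equations contain $\xi$ but not $\dot\xi$, so every subsequential limit solves them for the limiting data. That solution is unique, so the whole sequence converges. ∎

### A.3 Proof of Lemma 5

Throughout, constants and the parameters $\delta_0,\delta,T$ may depend on $R$ and on the required accuracy. They never depend on $z_0$ or $\xi$.

*The free response.* By Lemma 3, $\|z^\circ(t)\|\le Cr$ on $[0,t_*+1]$. By Lemma 1(a), the inflows are $Cr$-Lipschitz on $[\tau,t_*+1]$. By Lemma 1(b), the outflows are $Cr$-Lipschitz on $[\ell,t_*+1]$. Consequently, for a relay $j$, the function $y_j^\circ$ and its first $n_j$ derivatives are bounded by $Cr$ and are $Cr$-Lipschitz on $[\ell,t_*+1]$.

Since $z_0$ is Lipschitz, the inflows are also Lipschitz from time $0$, uniformly in $\xi$. Lemmas 1(c) and 3 then show that $z^\circ$ has property (P5).

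*The case $k=N+1$.* Let $B$ bound the free response for all $r\le R$. While $\|X_i^t\|\le B+1$, the input (14) gives $|\dot X_i|\le M$, where $M\ge1$ does not depend on $\delta_0$. Take $\delta_0=1/M$. Then $\|X_i^t\|\le B+1$ up to time $t_*+\delta_0$, and Gronwall's inequality improves this to $\|X_i^t\|\le Cr$.

After that time, $X_i$ follows the nominal closed loop. Assumption 3 gives

$$|w_i(t)|+\|X_i^t\|\le Ce^{-\mu t}r\qquad(t\ge0),$$

and $w_i$ is $Cr$-Lipschitz on $[\ell,\infty)$.

Lemma 2 now gives (P3) and $\|z(t)\|\le Ce^{-\mu t}r$. So (P4) holds for large $T$. Since $(X_i,w_i)$ is the free response up to time $t_*$, Lemma 2 gives $z=z^\circ$ up to time $t_*-d\ge(N+1)\ell$, which is (P2). Property (P1) is empty.

By (P2) and (P3), the inflows are Lipschitz on $[0,T]$ uniformly in $\xi$, so Lemma 1(c) gives the first part of (P5). The pair $(X_i,w_i)$ depends continuously on $w_i^\circ$, so Lemma 3 gives the second part.

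If all subsystems are relays, replace (14) by $y_i=\chi(\cdot-t_*)y_i^\circ$ and (17). Properties (P2), (P3) and (P5) follow in the same way. The state vanishes for $t\ge t_*+1+\tau$, so (P4) holds with $T=(2N+4)\ell$ for every $\varepsilon$.

*From $k+1$ to $k$.* Let $\bar z$ satisfy the lemma for $k+1$, with an accuracy $\varepsilon'\le\min\{\varepsilon,1/R\}$ that is fixed in Step 3. We keep its horizon $T$ and use (15)–(17) with $\delta\in(0,1]$. Note that $\ell\le t'\le t''$.

*Step 1: the signal $y_j$.* The free response obeys the coupling law at $k$. By (P2) for $\bar z$, we therefore have $\eta=y_j^\circ$ on $[-\theta,t']$. By (P3) and Lemma 1(a), $\eta$ is bounded by $Cr$ and is $Cr$-Lipschitz on $[\ell,T-\theta]$. Hence $q$ is $Cr$-Lipschitz on $\mathbb R$ and is supported in $[t',t''+1]$. It follows that

$$y_j=y_j^\circ\ \text{ for }t\le t',\qquad y_j=0\ \text{ for }t\ge t''+2,\qquad|y_j-\chi(\cdot-t'')\eta|\le C\delta r,\tag{18}$$

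where $C$ does not depend on $\delta$.

Also $\|\bar z(t)\|\le\varepsilon'r\le1$ on $[t'',T]$. So (15) gives

$$|\eta(t-\theta)|\le C_1\varepsilon'r\qquad(t''\le t\le T),\tag{19}$$

where $C_1$ depends only on the network.

*Step 2: subsystem $j$.* By (16) and the regularity of $y_j^\circ$, the function $y_j$ and its first $n_j$ derivatives are bounded by $C_\delta r$ for $t\ge0$, and are $C_\delta r$-Lipschitz on $[\ell,\infty)$. The same holds for $w_j$, by (17). Lemma 2 gives (P3) for subsystem $j$.

By (18) and Lemma 2, this subsystem equals the free response up to time $t'-d\ge k\ell$. It vanishes from time $t''+2+\tau\le T-k\ell$ on. So (P2) and (P4) hold for subsystem $j$.

*Step 3: the other subsystems.* By (13), $h_i$ does not involve $X_j$ for $i>k$, and $h_k$ involves it only through $y_j(t-\theta)$. Therefore the new $z_S$ and the old $\bar z_S$ solve the same subnetwork in Lemma 3, from the same initial state. Their signals are

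$$\sigma(t)=\big((\bar v_i(t))_{i<k,\,i\ne j},\ y_j(t-\theta)\big),\qquad\bar\sigma(t)=\big((\bar v_i(t))_{i<k,\,i\ne j},\ \eta(t-\theta)\big).$$

Both signals are bounded by $Cr$, independently of $\delta$, and they agree on $[0,t']$. This gives (P2) and the first part of (P3). Property (P1) holds by construction.

On $[0,t'']$, (18) and (11) give $\|z_S-\bar z_S\|\le C'\delta r$, with $C'$ independent of $\delta$. Choose $\delta$ so small that $C'\delta\le\varepsilon'$ and that the last bound in (18) is at most $\varepsilon'r$. Using (19), we obtain

$$\|z_S(t'')\|\le2\varepsilon'r,\qquad\sup_{[t'',T]}|\sigma|\le(C_1+1)\varepsilon'r,$$

where $|\sigma|$ is the maximum norm.

These data are bounded by $C_1+2$, and the interval $[t'',T]$ has the fixed length $(k+1)\ell$. Lemma 3 therefore gives

$$\|z_S(t)\|\le C_2\varepsilon'r\qquad(t''\le t\le T).$$

The constant $C_2$ depends only on the network and on $k$. In particular, it does not depend on $\varepsilon'$, $T$ or $\delta$. We may thus choose $\varepsilon'\le\varepsilon/C_2$ before constructing $\bar z$, and (P4) follows.

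*Step 4: regularity and continuity.* The inflows with $i<k$ and $i\ne j$ are unchanged. Those with $i\ge k$ equal $h_i(X^t)$, and they are $Cr$-Lipschitz on $[\ell,T]$ by Lemma 1(a). This completes (P3).

Together with (P2) and Lemma 1(c), this gives the uniform Lipschitz bound in (P5). Since $\delta$ does not depend on $\xi$, formulas (15)–(17) show that $\eta$, $X_j$ and $w_j$ depend continuously on $\xi$. By Lemma 3, so do $u_j$ and $z_S$. The induction never changes $T$, which proves the last statement of the lemma. ∎

## Appendix B. Well-posedness of the network: proof of Lemma 4

### B.1 Existence

Fix $T$ and apply Lemma 3 with $S=V$ and $\sigma=U$. The frozen solutions on $[0,T]$ are bounded uniformly in $\xi$. Hence $X$ and the inflows (3) are Lipschitz uniformly in $\xi$. By Lemma 1(c), so are the solutions, and by Lemma 3 they depend continuously on $\xi$.

The Schauder–Tychonoff theorem, applied as in (7), gives a profile $\xi$ that is consistent with its own solution. That solution solves (1)–(3) on $[0,T]$.

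### B.2 Uniqueness and dependence on the data

Let $D(t)=\sup_{[0,t]}\|z-\hat z\|$, and let $\Delta_i=u_i-\hat u_i$. Almost everywhere,

$$\partial_t\Delta_i-\tilde\lambda_i(z)\,\partial_x\Delta_i=\big(\tilde\lambda_i(z)-\lambda_i(\hat z)\big)\partial_x\hat u_i+g_i-\hat g_i,$$

where $g_i$ and $\hat g_i$ are the source terms along the two solutions. Since $|\partial_x\hat u_i|\le M$, the right-hand side is bounded by $C(D(t)+\sup|\tilde\lambda-\lambda|)$.

The change of variables to the characteristics of $z$ is bi-Lipschitz. We may therefore integrate along almost every characteristic, and the resulting bound holds on all of them by continuity. By (1) and (3), both $\|X^t-\hat X^t\|$ and $|\Delta_i(1,t)|$ are at most

$$C\Big(D(0)+\sup|U-\hat U|+\int_0^tD\Big).$$

Combining these bounds and applying Gronwall's inequality gives (12). In particular the solution is unique, so the solutions of B.1 for different $T$ define one solution on $[0,\infty)$. ∎
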